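\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NP}{\textsf{NP}}

\title{Independent Set, Feedback Vertex Set and Even Cycle Transversal\\ for Graphs with Few Independent Cycles:\\ Covering Solutions by Graphs of Small Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subgraphs of a graph are independent if they are pairwise disjoint and no edge joins two of them. We prove that for all $s$ and $w$, {\sc Max Weight Independent Set} and {\sc Weighted Feedback Vertex Set} are polynomial-time solvable for graphs that do not have $s$ independent subgraphs of treewidth more than~$w$. The case $w=1$ concerns graphs without $s$ independent cycles and confirms a conjecture of Bonamy et al.\ [SODA 2023, JCTB 2024]. In fact, we compute polynomially many induced subgraphs of treewidth at most $w$ such that every independent set lies in one of them. For $w=0$ this is the classical theorem that $sP_2$-free graphs have polynomially many maximal independent sets. The proof has two parts: a reduction to graphs of bounded degeneracy, and a theorem that such graphs reach treewidth $w$ after deleting $O(\log n)$ vertices. We also show that {\sc Even Cycle Transversal} is polynomial-time solvable for graphs without $s$ independent even cycles, whereas {\sc Odd Cycle Transversal} is \NP-complete already for graphs without two independent cycles.
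\end{abstract}

\section{Introduction}

The problems {\sc Vertex Cover}, {\sc Feedback Vertex Set}, {\sc Even Cycle Transversal} and {\sc Odd Cycle Transversal} ask for a smallest set of vertices that meets all edges, all cycles, all even cycles and all odd cycles of a graph, respectively. The complement of a vertex cover is an independent set, so the weighted version of the first problem is equivalent to {\sc Max Weight Independent Set}. All four problems are \NP-complete, and one would like to know which forbidden induced subgraphs make them tractable.

A basic answer is that {\sc Vertex Cover} becomes easy once the graph does not contain many of its obstacles, the edges, in mutually non-adjacent positions. We prove the corresponding statements for cycles and for even cycles, and we show that the statement for odd cycles is false unless $\textsf{P}=\NP$.

We first fix some terminology. Two vertex sets \emph{touch} if they intersect or an edge joins them. Otherwise they are \emph{anticomplete}. Subgraphs are \emph{independent} if their vertex sets are pairwise anticomplete. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$, and $sH$ is the disjoint union of $s$ copies of $H$. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most~$d$. We say that a vertex set has a property, such as being connected, if the subgraph it induces has that property. For integers $s\geq 1$ and $w\geq 0$, we let
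\[
\cG_{s,w}=\{G \mid G \text{ does not have $s$ independent subgraphs, each of treewidth more than } w\}.
\]
Thus $\cG_{s,0}$ is the class of $sP_2$-free graphs, and $\cG_{s,1}$ is the class of graphs without $s$ independent cycles, also known as the $\mathcal{O}_s$-free graphs. Each class $\cG_{s,w}$ is closed under vertex deletion, and for $s\geq 2$ it contains all complete graphs and all complete bipartite graphs.

\subsection{Known Results}

For fixed $s$, an $sP_2$-free graph has polynomially many maximal independent sets~\cite{Al91,BY89,Fa89}. Chiarelli et al.~\cite{CHJMP18} used this to solve {\sc Feedback Vertex Set} and {\sc Odd Cycle Transversal} on these graphs. Paesani, Paulusma and Rz\k{a}\.zewski~\cite{PPR22} solved {\sc Feedback Vertex Set} and {\sc Even Cycle Transversal} on $sP_3$-free graphs and on $(sP_1+P_5)$-free graphs. They observed that these two problems behave alike, while {\sc Odd Cycle Transversal} does not. Their paper is the starting point of ours.

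Once the repeated obstacle is more complicated than an edge, there can be exponentially many maximal independent sets. One then tries to cover the independent sets by few induced subgraphs without the obstacle. Polynomial covers of this kind were found for $2P_3$-free graphs by Lozin and Mosca~\cite{LM12} and for graphs without $s$ independent induced claws by Brandst\"adt and Mosca~\cite{BM18}. For arbitrary $H$, Galby et al.~\cite{GLMN26} cover the independent sets of an $sH$-free graph by $n^{O(\log n)}$ induced $H$-free subgraphs.

The closest work to ours is by Bonamy et al.~\cite{BBDEGHTW24}. They proved that a graph in $\cG_{s,1}$ with no $K_{r,r}$ subgraph has a feedback vertex set of size $O(\log n)$, and that its treewidth can indeed be logarithmic. They derived a quasipolynomial-time algorithm for {\sc Max Independent Set} on all of $\cG_{s,1}$, and they conjectured that polynomial time suffices. To the best of our knowledge this was open even for $s=2$. Bonnet et al.~\cite{BCMPR26} gave quasipolynomial-time approximation schemes for graphs with few independent long holes. Chudnovsky, Hajebi and Spirkl~\cite{CHS24} studied the structure of graphs without two anticomplete sets of large treewidth.

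\subsection{New Polynomial-Time Results}

The following is our main result. Its case $w=1$ confirms the conjecture of Bonamy et al.

\begin{theorem}\label{t-main}
Let $s\geq 1$ and $w\geq 0$ be fixed. For $G\in\cG_{s,w}$, each of the following can be done in polynomial time:
\begin{enumerate}
\item[(a)] computing a family of vertex sets, each of treewidth at most $w$, such that every independent set of $G$ is contained in one of them;
\item[(b)] solving {\sc Max Weight Independent Set} and {\sc Weighted Feedback Vertex Set}.
\end{enumerate}
\end{theorem}

We derive Theorem~\ref{t-main} from two results, proved in Sections~\ref{s-cover} and~\ref{s-log}. The first one removes the dense parts of the graph without damaging the solution.

\begin{theorem}\label{t-cover}
For all $s,w,d$ there are a constant $d'$ and a polynomial-time algorithm that, given $G\in \cG_{s,w}$, returns a family of $d'$-degenerate vertex sets such that every $d$-degenerate vertex set of $G$ is contained in one of them.
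\end{theorem}

The second one extends the logarithmic bound of Bonamy et al.\ from $w=1$ to every $w$. Our proof does not use their theorem. Their examples show that the bound is tight for $s\geq 2$ and $w\geq 1$.

\begin{theorem}\label{t-log}
For all $s,w,d$ there is a constant $c$ such that every $d$-degenerate graph $G\in\cG_{s,w}$ on $n\geq 2$ vertices has a set $X$ of at most $c\log_2 n$ vertices for which $G-X$ has treewidth at most~$w$.
\end{theorem}

The usual way to destroy cliques and bicliques is to branch on a vertex that touches a constant fraction of them. This takes logarithmically many successful guesses, and so it gives a quasipolynomial bound. To prove Theorem~\ref{t-cover} we instead describe each covering set by a constant number of vertices. The main idea is to measure a vertex set by how hard it is to describe a superset of it with small clique number. The algorithm can evaluate this measure itself, and in a sparse subgraph only boundedly many vertices have a hard neighbourhood.

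\subsection{Implications and New Hardness Results}

Theorems~\ref{t-cover} and~\ref{t-log} also apply to other transversal problems.

\begin{corollary}\label{c-main}
For every $s\geq 1$ and every connected planar graph $H$, the following problems are polynomial-time solvable:
\begin{enumerate}
\item[(a)] {\sc Even Cycle Transversal}, for graphs without $s$ independent even cycles;
\item[(b)] finding a smallest vertex set whose deletion leaves no $H$ minor, for graphs without $s$ independent subgraphs that each have an $H$ minor.
\end{enumerate}
\end{corollary}

In Section~\ref{s-hard} we prove that {\sc Odd Cycle Transversal} is \NP-complete for $\cG_{2,1}$. Hence the contrast between the three cycle transversal problems that was noted in~\cite{PPR22} also appears here, and it starts as soon as edges are replaced by cycles. Table~\ref{t-table} gives an overview.

\begin{table}[h]
\centering
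\begin{tabular}{lllll}
\hline
 & edges & cycles & even cycles & subgraphs of treewidth $>w$\\
\hline
MWIS & P & \textbf{P} & \textbf{P} & \textbf{P}\\
FVS & P & \textbf{P} & \textbf{P} & \textbf{P}\\
ECT & P & \textbf{P} & \textbf{P} & unresolved for $w\geq 2$\\
OCT & P & \textbf{NP-complete} & \textbf{NP-complete} & \textbf{NP-complete} for $w\geq 1$\\
\hline
\end{tabular}
\caption{The complexity of {\sc Max Weight Independent Set} and the three cycle transversal problems, for graphs without $s$ independent objects of the kind named in each column, where $s\geq 2$ is fixed. Bold entries are proved in this paper.}\label{t-table}
\end{table}

\section{Hitting Small Sets While Sparing the Solution}\label{s-pre}

From now on we fix $s$ and $w$ and let $G=(V,E)$ be a graph in $\cG_{s,w}$. All constants may depend on $s$ and $w$, but not on $G$. We write $N(v)$ for the neighbourhood of a vertex $v$, and $N[A]$ for the set consisting of $A$ and all neighbours of its vertices. A vertex set is \emph{wide} if it has treewidth more than $w$. Every wide set has a wide connected subset, and this subset has at least two vertices.

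Let $h=(w+2)^2$. A vertex set is \emph{sparse} if it has no wide subset of size at most $h$. So a sparse set contains none of the following as a subgraph: $K_{w+2}$, $K_{w+1,w+1}$, or a subdivision of $K_{w+2}$ in which each edge is subdivided at most twice.

We use three known results.
\begin{enumerate}
\item[(K1)] For every graph $H$ and integer $r$, graphs with no $K_{r,r}$ subgraph and no induced subdivision of $H$ have bounded degeneracy (K\"uhn and Osthus~\cite{KO04}).
\item[(K2)] If a class of graphs excludes a bipartite graph, a co-bipartite graph and a split graph as induced subgraphs, then the set systems formed by the neighbourhoods in its graphs have bounded VC-dimension~\cite{BLLPT15,Lo16}.
\item[(K3)] For every set system of VC-dimension at most $k$, every probability distribution $\nu$ on its ground set and every $\varepsilon>0$, there is a sequence of points, of length bounded in terms of $k$ and $\varepsilon$, such that for each set $A$ of the system the fraction of terms lying in $A$ is within $\varepsilon$ of $\nu(A)$ (Vapnik and Chervonenkis~\cite{VC71}).
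\end{enumerate}
By (K1) with $H=sK_{w+2}$, there is a constant $d_0$ such that every sparse set of $G$ is $d_0$-degenerate. Moreover, $G$ is $sK_{w+1,w+1}$-free, and complete graphs are both co-bipartite and split. Hence (K2) applies to the induced subgraphs of $G$ of bounded clique number.

We now define the sets that our algorithm will enumerate. Let $\cE_0$ consist of $\emptyset$, $V$ and all one-vertex sets, and let
\[
\cE_{c+1}=\{A\cup B,\ A\cap B,\ A\setminus B,\ N[A] \mid A,B\in\cE_c\}.
\]
Then $\cE_c\subseteq \cE_{c+1}$, and for fixed $c$ the family $\cE_c$ can be listed in polynomial time. The \emph{level} of a set is the least $c$ for which it belongs to $\cE_c$. A Boolean combination of boundedly many neighbourhoods and one-vertex sets has bounded level.

The next lemma is an induced packing-or-covering statement for sets of bounded size. It is similar in spirit to a lemma of Hajebi and Spirkl~\cite[Lemma~6.2]{HS26} for graphs without induced bicliques. The combination of the minimax theorem with VC-dimension in its proof follows an idea used by Bousquet, Lagoutte and Thomass\'e~\cite{BLT14} to separate cliques from independent sets.

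\begin{lemma}\label{l-hit}
For all $k,d,\omega$ there is a constant $c$ with the following property. Let $X\subseteq V$ have clique number at most $\omega$, and let $F\subseteq X$ be $d$-degenerate. Let $\cA_1,\ldots,\cA_k$ be families of connected subsets of $X$, each subset having between $2$ and $h$ vertices. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] there are pairwise anticomplete sets $A_1\in\cA_1,\ldots,A_k\in\cA_k$;
\item[(ii)] for some $i$, a set $D\in\cE_c$ with $|D\cap F|\leq c$ meets every member of $\cA_i$.
\end{enumerate}
If $F$ is independent, then in (ii) we may require that $D\cap F=\emptyset$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(4k^2h^2)$ and $p=\lceil 2d/\varepsilon\rceil+1$. If some $\cA_i$ is empty, then (ii) holds with $D=\emptyset$. If $|F|<p$, then (ii) holds with $D=V$. Assume that neither case occurs.

For each $i$ consider the following zero-sum game. The maximizing player picks a vertex $z\in X$. The minimizing player picks a set $A\in\cA_i$ and a set $P\subseteq F$ of size $p$. The payoff is
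\[
\frac{|N(z)\cap A|}{|A|}-\frac{|N(z)\cap P|}{p}.
\]

\medskip\noindent\textbf{Case 1: every game has value at most $\varepsilon$.}\\
Play an optimal mixed strategy of the minimizing player in game $i$, and let $(A_i,P_i)$ be the random outcome. Let $\pi_i$ and $\mu_i$ be the distributions of a uniformly random vertex of $A_i$ and of $P_i$, respectively. Then $\pi_i(N(z))\leq \mu_i(N(z))+\varepsilon$ for all $z\in X$, and $\mu_i$ gives each vertex probability at most $1/p$.

For two distributions $\alpha,\beta$ on $X$, let $e(\alpha,\beta)$ be the probability that independent samples from them are adjacent. The edges of $G[F]$ can be oriented so that all out-degrees are at most $d$. This gives $e(\mu_i,\mu_j)\leq 2d/p\leq\varepsilon$. Therefore
\[
e(\pi_i,\pi_j)\leq e(\mu_i,\pi_j)+\varepsilon\leq e(\mu_i,\mu_j)+2\varepsilon\leq 3\varepsilon .
\]
Choose $A_1,\ldots,A_k$ independently. These sets are connected and have at least two vertices. So if $A_i$ and $A_j$ touch, then some vertex of $A_i$ is adjacent to some vertex of $A_j$. For $i\neq j$ this has probability at most $3\varepsilon h^2$. By the union bound, (i) holds.

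\medskip\noindent\textbf{Case 2: some game $i$ has value more than $\varepsilon$.}\\
Let $\nu$ be an optimal mixed strategy of the maximizing player, and put $f(v)=\nu(N(v))$. Let $P$ consist of $p$ vertices of $F$ with the largest values of $f$, and let $\theta$ be the average of $f$ on $P$. Then $f(v)\leq\theta$ for all $v\in F\setminus P$, and every $A\in\cA_i$ has a vertex $v$ with $f(v)>\theta+\varepsilon$.

By (K2) and (K3), applied to $G[X]$, there is a sequence of vertices of bounded length such that for each $v\in X$ the fraction of terms adjacent to $v$ is within $\varepsilon/3$ of $f(v)$. Let $D$ be the set of vertices for which this fraction exceeds $\theta+\varepsilon/2$. Then $D$ has bounded level, it meets every member of $\cA_i$, and $D\cap F\subseteq P$. So (ii) holds.

\medskip
Finally, suppose that $F$ is independent and $D$ is as in (ii). Let $P'=D\cap F$ and replace $D$ by $(D\cup N[P'])\setminus P'$. The new set has bounded level and is disjoint from $F$. A member of $\cA_i$ that contains a vertex of $P'$ also contains a neighbour of that vertex, so it is still met.
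\end{proof}

Apply Lemma~\ref{l-hit} with $k=s$, letting every $\cA_i$ be the family of all connected wide subsets of $X$ of size at most $h$. Outcome (i) is impossible, and we obtain the following.

\begin{lemma}\label{l-sparse}
For all $d,\omega$ there is a constant $c$ such that, whenever $X\subseteq V$ has clique number at most $\omega$ and $F\subseteq X$ is $d$-degenerate, there is $D\in\cE_c$ for which $X\setminus D$ is sparse and $|D\cap F|\leq c$. If $F$ is independent, we may require that $D\cap F=\emptyset$.
\end{lemma}

\section{The Proof of Theorem~\ref{t-cover}}\label{s-cover}

By Lemma~\ref{l-sparse}, it is enough to cover the solutions by sets of bounded clique number. Section~\ref{s-str} studies which sets are hard to cover in this way, and Section~\ref{s-alg} gives the algorithm.

\subsection{Structural Lemmas}\label{s-str}

The \emph{cost} $\rho(Y)$ of a set $Y\subseteq V$ is the least $c$ such that $Y$ is contained in a member of $\cE_c$ of clique number at most $2^c$. The function $\rho$ is monotone, sets of size at most $1$ have cost $0$, and
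\begin{equation}\label{e-union}
\rho(Y\cup Y')\leq\max\{\rho(Y),\rho(Y')\}+1 .
\end{equation}
In particular, adding one vertex raises the cost by at most $1$. So a set of cost at least $r$ has a subset of cost exactly $r$. For fixed $c$, we can test in polynomial time whether $\rho(Y)\leq c$.

\begin{lemma}\label{l-stars}
There are constants $m$ and $c_0$ with the following property. Let $u_1,\ldots,u_m$ be vertices, and let $Q_j\subseteq N(u_j)$ be independent sets such that the sets $Q_j\cup\{u_j\}$ are pairwise anticomplete. Then $\rho(Q_j)\leq c_0$ for some $j$.
\end{lemma}

\begin{proof}
Let $q=s(w+2)$. By Ramsey's theorem, choose $m$ such that every red/blue colouring of the edges of $K_m$ has a red $K_q$ or a blue $K_s$. Let $c$ be the constant of Lemma~\ref{l-hit} for $k=\binom q2$, $d=0$ and $\omega=m(w+1)$. We use constants $r_1<\dots<r_m=c_0$, where each $r_j$ is sufficiently large in terms of $c$, $m$ and $r_1,\ldots,r_{j-1}$. The precise requirement appears at the end of the proof.

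Suppose that every $Q_j$ has cost more than $c_0$. By passing to subsets, we may assume that $\rho(Q_j)=r_j$ for all $j$. The set $I=Q_1\cup\dots\cup Q_m$ is independent. Let $Y_j$ be the set of vertices that are adjacent to $u_j$ and to no other $u_i$. Then $Q_j\subseteq Y_j$. Take a set that certifies $\rho(Q_j)=r_j$, intersect it with $Y_j$, and apply Lemma~\ref{l-sparse} with $F=Q_j$. This gives a sparse set $S_j$ with $Q_j\subseteq S_j\subseteq Y_j$ whose level is bounded in terms of $r_j$ and $m$. The set $X=S_1\cup\dots\cup S_m$ contains $I$ and has clique number at most $m(w+1)$.

For $i<j$, let $\cA_{ij}$ be the family of edges with one end in $S_i$ and the other in $Q_j$. Colour the pair $ij$ blue if some $D_{ij}\in\cE_c$ is disjoint from $I$ and meets every edge in $\cA_{ij}$. Otherwise colour it red.

Suppose first that $q$ indices are pairwise red. By Lemma~\ref{l-hit}, we can choose one edge from $\cA_{ij}$ for each pair of these indices, such that the chosen edges are pairwise anticomplete. Together with the $q$ vertices $u_j$, they form an induced subdivision of $K_q$. This subdivision contains $s$ independent subdivisions of $K_{w+2}$, a contradiction.

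Hence there is a set $J$ of $s$ pairwise blue indices. For $i\in J$, let $S'_i$ be obtained from $S_i$ by removing $D_{ij}$ for all $j\in J$ with $j>i$. Then $Q_i\subseteq S'_i$, and $S'_i$ is anticomplete to $Q_j$ for all these $j$. Going through $j\in J$ in decreasing order, we will choose a clique $C_j$ of size $w+2$ inside
\[
Z_j=V\setminus N\Big[\bigcup_{i\in J,\ i<j}S'_i\ \cup \bigcup_{l\in J,\ l>j}C_l\Big].
\]
Each clique $C_l$ with $l>j$ lies in $Z_l$, so it is anticomplete to $S'_j$ and hence to $Q_j$. It follows that $Q_j\subseteq Z_j$. The level of $Z_j$ is bounded in terms of $c$, $m$ and $r_1,\ldots,r_{j-1}$. We require $r_j$ to be larger than this bound and larger than $w$. If $Z_j$ had clique number at most $w+1\leq 2^w$, then we would have $\rho(Q_j)<r_j$. So $C_j$ exists. The $s$ cliques $C_j$ are wide and pairwise anticomplete, a contradiction.
\end{proof}

\begin{lemma}\label{l-few}
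There are constants $b$ and $c_1$ such that every sparse set $X\subseteq V$ has at most $b$ vertices $u$ with $\rho(N(u)\cap X)>c_1$.
\end{lemma}

\begin{proof}
Call two vertices of $X$ \emph{tied} if they are adjacent, or if $G[X]$ has $h$ internally disjoint paths of length at most $3$ between them. There are no $w+2$ pairwise tied vertices. Otherwise we could greedily join them by internally disjoint paths of length at most $3$, and obtain a subdivision of $K_{w+2}$ on at most $h$ vertices.

Let $m$ and $c_0$ be as in Lemma~\ref{l-stars}, and put $c_1=c_0+d_0+2hm^2$. Suppose that more than $b$ vertices $u\in X$ have $\rho(N(u)\cap X)>c_1$. If $b$ is large enough, then by Ramsey's theorem $m$ of them, say $u_1,\ldots,u_m$, are pairwise not tied.

For each pair $u_i,u_j$, take a maximal family of internally disjoint paths of length at most $3$ between them in $G[X]$. Let $R$ be the set of internal vertices of all these paths, so $|R|\leq 2hm^2$. Put $Q'_j=(N(u_j)\cap X)\setminus R$. By maximality of the families, the sets $Q'_j\cup\{u_j\}$ are pairwise anticomplete. By~\eqref{e-union} we have $\rho(Q'_j)>c_0+d_0$. As $X$ is $d_0$-degenerate, $Q'_j$ is the union of $d_0+1$ independent sets. By~\eqref{e-union} again, one of them has cost more than $c_0$. This holds for every $j$, contradicting Lemma~\ref{l-stars}.
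\end{proof}

\subsection{The Algorithm}\label{s-alg}

We call a clique of size $w+2$ \emph{large}. The following lemma is proved by induction on the number of independent large cliques. As in the proofs for $sP_2$-free graphs~\cite{Al91,Fa89}, we guess an obstacle that avoids as much of the solution as possible. The difference is that the obstacle is allowed to touch a part of the solution of bounded cost.

\begin{lemma}\label{l-clique}
For every $k\geq 1$ there are a constant $\omega_k$ and a polynomial-time algorithm that, given $G\in\cG_{s,w}$ without $k$ independent large cliques, returns a family $\cS_k(G)$ of sets of clique number at most $\omega_k$ such that every independent set of $G$ is contained in one of them.
\end{lemma}

\begin{proof}
If $G$ has no large clique, we return $\{V\}$. This covers the case $k=1$. So assume that $k\geq 2$ and that $G$ has a large clique. Put $c_2=c_1+w+1$. Levels and costs are always taken in $G$.

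\medskip\noindent\textbf{Step 1. Guessing a clique.}
For each large clique $C$, the graph $G-N[C]$ does not have $k-1$ independent large cliques. We compute $\cS_{k-1}(G-N[C])$ recursively. Let $\cS'$ be the family of all sets
\[
S_0\cup S_1\cup\{y\},
\]
where $S_0\in\cS_{k-1}(G-N[C])$ for some large clique $C$, the set $S_1\in\cE_{c_2}$ has clique number at most $2^{c_2}$, and $y\in V$. Every member of $\cS'$ has clique number at most $\omega'=\omega_{k-1}+2^{c_2}+1$.

\medskip\noindent\textbf{Step 2. Keeping the vertices with cheap neighbourhoods.}
Let $c_3$ be a sufficiently large constant, determined below. For every $S\in\cS'$ and $D\in\cE_{c_3}$ we compute
\[
L(S,D)=\{v\in V \mid \rho\big(N(v)\cap (S\setminus D)\big)\leq c_1\}.
\]
We return $\cS'$ together with all sets $L(S,D)$ that contain no large clique. This takes polynomial time, and we may take $\omega_k=\max\{\omega',w+1\}$.

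\medskip\noindent\textbf{Correctness.}
Let $I$ be an independent set. Call a set $Q\subseteq I$ \emph{avoidable} if $\rho(Q\cap N[C])\leq c_2$ for some large clique $C$. The empty set is avoidable, so we can choose an inclusion-wise maximal avoidable set $Q$. By the induction hypothesis, for every $y\in V$ some member of $\cS'$ contains $Q\cup\{y\}$. If $Q=I$, we are done. Otherwise fix $y\in I\setminus Q$ and a set $S\in\cS'$ that contains $Q\cup\{y\}$.

The set $S\cup I$ has clique number at most $\omega'+1$. By Lemma~\ref{l-sparse} there is a set $D_1$ of bounded level that is disjoint from $I$, such that $X=(S\cup I)\setminus D_1$ is sparse. Let $B$ be the set of vertices $u\in I$ with $\rho(N(u)\cap X)>c_1$. By Lemma~\ref{l-few} we have $|B|\leq b$. Put
\[
D=D_1\cup\bigcup_{u\in B}N(u).
\]
Then $D$ is disjoint from $I$, and its level is bounded by a constant, which we take as $c_3$. A vertex of $B$ has no neighbour in $S\setminus D$. For every other $v\in I$, the set $N(v)\cap(S\setminus D)$ lies in $N(v)\cap X$ and so has cost at most $c_1$. Hence $I\subseteq L(S,D)$.

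It remains to show that $L(S,D)$ contains no large clique. Suppose that it contains one, say $C'$. Since $Q\cup\{y\}\subseteq S\setminus D$ and $|C'|\geq 2$, we have
\[
(Q\cup\{y\})\cap N[C']\ \subseteq\ \bigcup_{v\in C'}\big(N(v)\cap(S\setminus D)\big).
\]
The right-hand side is a union of $w+2$ sets of cost at most $c_1$. By~\eqref{e-union}, its cost is at most $c_2$. So $Q\cup\{y\}$ is avoidable, which contradicts the maximality of $Q$.
\end{proof}

We can now prove Theorem~\ref{t-cover}. Large cliques are wide, so Lemma~\ref{l-clique} applies to $G$ with $k=s$. Let $c$ be the constant of Lemma~\ref{l-sparse} for $d$ and $\omega=(d+1)\omega_s$. The algorithm returns all sets $(X\setminus D)\cup P$ such that
\begin{itemize}
\item $X$ is a union of at most $d+1$ members of $\cS_s(G)$,
\item $D\in\cE_c$ and $X\setminus D$ is sparse, and
\item $P\subseteq V$ has at most $c$ vertices.
\end{itemize}
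These sets can be listed in polynomial time, and they are $(d_0+c)$-degenerate. A $d$-degenerate set $F$ is a union of $d+1$ independent sets, so it lies in one of the sets $X$. Taking $D$ from Lemma~\ref{l-sparse} and $P=D\cap F$, we obtain a returned set that contains $F$. This proves Theorem~\ref{t-cover}.

\section{The Proof of Theorem~\ref{t-log}}\label{s-log}

Let $G\in\cG_{s,w}$ be $d$-degenerate, where we may assume that $d\geq 1$. Fix an orientation of $G$ in which all out-degrees are at most $d$. A \emph{modulator} is a vertex set whose deletion leaves treewidth at most $w$. Let $X$ be a smallest modulator of $G$, and put $x=|X|$ and $G_0=G-X$. We may assume that $x\geq 1$. Fix a rooted tree decomposition of $G_0$ of width at most $w$.

We need some standard facts. In a tree decomposition, the bags that meet a connected set form a subtree, and the subtrees of two touching sets intersect. A family of subtrees of a tree with no $k+1$ pairwise disjoint members is met by $k$ nodes. This gives the following.
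\begin{enumerate}
\item[(K4)] If a family of connected sets has no $k+1$ pairwise anticomplete members, then in any tree decomposition there are at most $k$ bags whose union meets every member.
\end{enumerate}
A graph without $k$ disjoint wide sets excludes a planar minor, namely $k$ disjoint large grids. So it has bounded treewidth by the grid theorem~\cite{RS86}, and (K4) yields:
\begin{enumerate}
\item[(K5)] For every $k$ there is $f(k)$ such that every graph has $k$ pairwise disjoint connected wide sets or a modulator of size at most $f(k)$.
\end{enumerate}
We also use that graphs excluding a fixed complete minor have linearly many edges~\cite{Ma67}.

\subsection{Structural Lemmas}

For $Z\subseteq X$, a \emph{$Z$-chunk} is a connected vertex set of $G_0$ that has at least $w+1$ neighbours in $Z$. Let $M(Z)$ be the largest number of pairwise disjoint $Z$-chunks. We first show that if there are many chunks, then a few vertices of $X$ account for half of them.

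\begin{lemma}\label{l-half}
There are constants $a\geq 8$ and $b'$ such that for every $Z\subseteq X$ with $M(Z)>ax$ there is a set $H\subseteq Z$ with $|H|\leq b'$ and $M(Z\setminus H)\leq M(Z)/2$.
\end{lemma}

\begin{proof}
Put
\[
t=8(w+1)(w+2d)(d+1),\quad \gamma=s^{-t},\quad \eta=\frac{\gamma^2}{32st},\quad L=\Big\lceil\frac{4t}{\eta}\Big\rceil,\quad b'=(w+1)L^2 .
\]
The constant $a$ is chosen last. Write $M=M(Z)$, and suppose that no suitable $H$ exists. We will construct $s$ pairwise anticomplete wide sets. The \emph{trace} of a chunk consists of its neighbours in $Z$, together with all out-neighbours in $Z$ of those neighbours.

\medskip\noindent\textbf{Step 1. Chunks with small traces.}
Let $H\subseteq Z$ with $|H|\leq b'$. We claim that there are $\lceil M/4\rceil$ pairwise disjoint $(Z\setminus H)$-chunks, each with a trace of size at most $t$.

By assumption there are more than $M/2$ pairwise disjoint $(Z\setminus H)$-chunks. For each of them fix $w+1$ neighbours in $Z\setminus H$, called its \emph{anchors}. Shrink the chunk to a connected union of at most $w+1$ paths that is still adjacent to all its anchors.

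If $y$ vertices of $G_0$ have more than $2d$ neighbours in $X$, then $(2d+1)y\leq d(x+y)$ by degeneracy, and so $y\leq x\leq M/8$. Discard the chunks that contain such a vertex. Now suppose that a remaining chunk has at least $8(w+1)(w+2d)$ neighbours in $Z$. Then one of its paths has at least $8(w+2d)$ neighbours in $Z$. Walk along this path, and end a segment as soon as the segment has at least $w+1$ neighbours in $Z$. Each segment has at most $w+2d$ neighbours in $Z$, so we obtain at least eight disjoint $Z$-chunks. By the definition of $M$, this can happen for at most $M/8$ of our chunks. Discard these as well. More than $M/4$ chunks remain, and their traces have size at most $t$.

\medskip\noindent\textbf{Step 2. Spreading out the anchors.}
We apply Step~1 repeatedly to obtain families $\cC_1,\ldots,\cC_L$. After constructing $\cC_i$, let $H_i$ be the set of vertices that are anchors of more than $|\cC_i|/L$ members of $\cC_i$. Then $|H_i|\leq (w+1)L$. The family $\cC_i$ is obtained from Step~1 with $H=H_1\cup\dots\cup H_{i-1}$, which has size at most $b'$.

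Let $\cC$ be the concatenation of these families, with repetitions kept, and let $N=L\lceil M/4\rceil$ be its length. A vertex of $H_i$ is never an anchor in a later family. So every vertex lies in at most one $H_i$, and it is an anchor of at most $2N/L$ members of $\cC$.

Let $H^*$ be the set of vertices that lie in the traces of more than $\eta N$ members of $\cC$. Then $|H^*|\leq t/\eta$. Hence at most $(t/\eta)(2N/L)\leq N/2$ members of $\cC$ have an anchor in $H^*$. Discard these members.

\medskip\noindent\textbf{Step 3. Colouring.}
Give each vertex of $Z\setminus H^*$ a colour from $\{1,\ldots,s\}$, uniformly and independently at random. A remaining chunk \emph{has colour $i$} if all vertices of its trace outside $H^*$ have colour $i$. The expected number of chunks of colour $i$ is at least $\gamma N/2$. The event for one chunk shares a random colour with the events for at most $t\eta N$ chunks. So the variance of this number is at most $t\eta N^2$. By Chebyshev's inequality, the number is below $\gamma N/4$ with probability at most $16t\eta/\gamma^2=1/(2s)$. We can therefore fix a colouring with at least $\gamma N/4$ chunks of each colour.

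\medskip\noindent\textbf{Step 4. Making the chunks anticomplete.}
For each member of $\cC$ consider the topmost bag that meets it. Order the members by non-increasing depth of these bags. If a member touches a later one, then the later one meets the topmost bag of the earlier one. Every vertex lies in at most $L$ members of $\cC$. So each member touches at most $(w+1)L$ later members, and there are at most $(w+1)LN$ touching pairs.

Put $\Delta=16(w+1)L/\gamma$. At most $\gamma N/8$ members touch more than $\Delta$ others, and we discard them. At least $\gamma N/8$ chunks of each colour remain. As $N>ax/4$, we can choose the constant $a$ so that
\[
\gamma N/8\geq s(wx+1)(\Delta+1).
\]
Then we can greedily select $wx+1$ chunks of each colour such that all selected chunks are pairwise anticomplete.

\medskip
Let $W_i$ be the union of the selected chunks of colour $i$ and their anchors. All these anchors lie outside $H^*$ and have colour $i$. If an anchor $z$ in $W_j$ is adjacent to a chunk in $W_i$, or is an out-neighbour of an anchor in $W_i$, then $z$ lies in the trace of a chunk of colour $i$. In that case $i=j$. Hence $W_1,\ldots,W_s$ are pairwise anticomplete.

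Contracting each chunk in $W_i$ to a vertex gives a graph with at most $wx+1+x$ vertices and at least $(w+1)(wx+1)>w(wx+1+x)$ edges. A graph of treewidth at most $w$ is $w$-degenerate, so $W_i$ is wide. This contradicts $G\in\cG_{s,w}$.
\end{proof}

If there are few chunks, then $G$ is built from $O(x)$ vertices and pieces with small neighbourhoods. Such a structure is known as a protrusion decomposition, and we construct it as in~\cite{FLMS12,KLPRRSS16}.

\begin{lemma}\label{l-fewchunks}
There is a constant $x_0$ such that if some $Z\subseteq X$ satisfies $|Z|\geq 3x/4$ and $M(Z)\leq ax$, then $x\leq x_0$.
\end{lemma}

\begin{proof}
Let $G_1=G-(X\setminus Z)$. By (K4), the union of at most $ax$ bags of $G_0$ meets every $Z$-chunk. Close the corresponding set of tree nodes under taking lowest common ancestors. This at most doubles its size, and afterwards each component of the rest of the tree is adjacent to at most two chosen nodes. Let $T$ be the union of the chosen bags, and put $B=Z\cup T$. Then $|B|\leq (1+2a(w+1))x$. Every component of $G_1-B$ has at most $2(w+1)$ neighbours in $T$ and at most $w$ neighbours in $Z$. So it has at most $3w+2$ neighbours in $B$.

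Let $\Gamma$ be the graph on $B$ in which two vertices are adjacent if they are adjacent in $G$ or have neighbours in a common component of $G_1-B$. We claim that $\Gamma$ has $O(x)$ edges.

At most $d|B|$ edges of $\Gamma$ are edges of $G$. For every other edge $uv$ of $\Gamma$, fix a component $K_{uv}$ of $G_1-B$ that is adjacent to both $u$ and $v$. Let $R_{uv}$ be the set of vertices of $B$ that are neighbours of $K_{uv}$ or out-neighbours of $u$ or $v$. Choose $B'\subseteq B$ uniformly at random, and \emph{keep} $uv$ if $B'\cap R_{uv}=\{u,v\}$. Each such edge is kept with probability at least $2^{-(3w+2+2d)}$.

For every outcome, the ends of the kept edges form an independent set of $G$. Moreover, the components $K_{uv}$ of the kept edges are distinct, and $K_{uv}$ is adjacent to no end other than $u$ and $v$. So $s$ disjoint models of $K_{w+2}$ in the graph of kept edges would give $s$ pairwise anticomplete wide sets in $G$. Hence the graph of kept edges has no $K_{s(w+2)}$ minor, and it has $O(|B|)$ edges. Taking expectations proves the claim.

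It follows that there is a constant $\Delta'$ such that the set $Y_0$ of vertices of degree more than $\Delta'$ in $\Gamma$ has size at most $x/4$. Choose a constant $k$ with $(\Delta'+1)|B|/k\leq x/(4s)$. We put $x_0=4f(k)$, with $f$ as in (K5), and suppose that $x>x_0$.

For $i=1,\ldots,s$ we construct a connected wide set $W_i$ and a set $Y_i\supseteq Y_{i-1}$ with $|Y_i|\leq x/4+ix/(4s)$. As $X$ is a smallest modulator of $G$, every modulator of $G_1-Y_{i-1}$ has size at least $|Z|-|Y_{i-1}|\geq x/4>f(k)$. By (K5), the graph $G_1-Y_{i-1}$ has $k$ pairwise disjoint connected wide sets. Let $W_i$ be one of them with $|W_i\cap B|\leq |B|/k$. We obtain $Y_i$ from $Y_{i-1}$ by adding $W_i\cap B$ and all its neighbours in $\Gamma$. As $W_i$ avoids $Y_0$, this adds at most $x/(4s)$ vertices.

Every $W_i$ meets $B$, because $G_0$ has no wide set. Suppose that $W_i$ and $W_j$ touch, where $i<j$. A shortest path from $W_i\cap B$ to $W_j\cap B$ inside $W_i\cup W_j$ has no internal vertex in $B$. So its ends are equal or adjacent in $\Gamma$. Then $W_j$ meets $Y_i$, which is impossible. Hence $W_1,\ldots,W_s$ are pairwise anticomplete, a contradiction.
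\end{proof}

\subsection{The Logarithmic Bound}

Start with $Z=X$. As long as $M(Z)>ax$, apply Lemma~\ref{l-half} and replace $Z$ by $Z\setminus H$. Initially $M(Z)\leq n$, each step at least halves $M(Z)$, and $ax\geq 8$. So there are at most $\log_2 n$ steps. At the end we have $M(Z)\leq ax$ and $|X\setminus Z|\leq b'\log_2 n$. If $x\geq 4b'\log_2 n$, then $|Z|\geq 3x/4$, and Lemma~\ref{l-fewchunks} gives $x\leq x_0$. Thus $x\leq\max\{4b'\log_2 n,\ x_0\}$, which proves Theorem~\ref{t-log}.

\section{The Proofs of Theorem~\ref{t-main} and Corollary~\ref{c-main}}

We use the following known algorithms.
\begin{enumerate}
\item[(A1)] For a fixed finite family of graphs that contains a planar graph, one can find in time $2^{O(k)}n^{O(1)}$ a set of at most $k$ vertices whose deletion leaves no member of the family as a minor, if such a set exists~\cite{KLPRRSS16}. In particular, this finds a modulator of size at most $k$.
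\item[(A2)] Given a tree decomposition of width $k$, one can find a maximum-weight independent set and a maximum-weight induced forest in time $2^{O(k)}n^{O(1)}$. The first is standard dynamic programming, and the second is obtained by the rank-based approach of~\cite{BCKN15}.
\item[(A3)] An even cycle transversal of size at most $k$ can be found in time $2^{O(k)}n^{O(1)}$, if one exists~\cite{MRRS12}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $\cS$ be the family given by Theorem~\ref{t-cover} for $d=1$. By Theorem~\ref{t-log}, for each $S\in\cS$ the graph $G[S]$ has a modulator $X_S$ of size $O(\log n)$. By (A1) we can find one in polynomial time.

For (a), we return the set $J\cup\big(S\setminus(X_S\cup N[J])\big)$ for every $S\in\cS$ and every independent set $J\subseteq X_S$. There are polynomially many such sets. Each of them induces a subgraph of $G[S]-X_S$ together with isolated vertices, so it has treewidth at most $w$. An independent set $I$ lies in some $S\in\cS$, and it is covered by the choice $J=I\cap X_S$.

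For (b), compute a tree decomposition of $G[S]-X_S$ of width at most $w$~\cite{Bo96} and add $X_S$ to every bag. The result has width $O(\log n)$. Apply (A2) to each $G[S]$ and return the best solution found. This is optimal for $G$, since every independent set and every induced forest of $G$ lies in some $S\in\cS$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-main}]
Call a connected vertex set an \emph{obstacle} if it contains an even cycle, in case (a), or if it has an $H$ minor, in case (b). There is a constant $w$ such that every graph without an obstacle has treewidth at most $w$. In case (a), every block of such a graph is a vertex, an edge or an odd cycle, so we can take $w=2$. In case (b) this is the grid theorem~\cite{RS86}. Hence $G\in\cG_{s,w}$, and the complement of any solution is $w$-degenerate.

Let $\cS$ be the family given by Theorem~\ref{t-cover} for $d=w$, and let $S\in\cS$. By Theorem~\ref{t-log}, the graph $G[S]$ has a modulator $X_S$ of size $O(\log n)$. There are no $s$ pairwise anticomplete obstacles. So by (K4), at most $(s-1)(w+1)$ vertices meet all obstacles of $G[S]-X_S$. Thus $G[S]$ has a solution of size $O(\log n)$, and we find a smallest one in polynomial time by (A3) or (A1). This gives a largest subset of $S$ without an obstacle. The largest of these subsets, over all $S\in\cS$, is the complement of an optimal solution for $G$.
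\end{proof}

\section{Hardness Results for Odd Cycle Transversal}\label{s-hard}

The solutions to the previous problems leave graphs of bounded degeneracy. An odd cycle transversal may leave large bicliques, and we use these to prove hardness.

\begin{theorem}\label{t-oct}
{\sc Odd Cycle Transversal} is \NP-complete for graphs without two independent cycles.
\end{theorem}

\begin{proof}
Membership in \NP\ is clear. By Poljak's construction~\cite{Po74}, {\sc Vertex Cover} is \NP-complete for graphs obtained from some graph by subdividing every edge twice. Let $(H,k)$ be such an instance with $k\leq|V(H)|$. Let $A$ be the set of original vertices and $B$ the set of subdivision vertices. Then $A$ is independent in $H$, and $B$ induces a perfect matching.

Let $A'$ be a set of $k+1$ new vertices. We construct $G$ from the complete bipartite graph with sides $A\cup A'$ and $B$ by adding a \emph{link} for each edge of $H$:
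\begin{itemize}
\item for an edge $ab$ with $a\in A$ and $b\in B$, a path from $a$ to $b$ with one new internal vertex;
\item for an edge $bb'$ with $b,b'\in B$, a path from $b$ to $b'$ with two new internal vertices.
\end{itemize}
Both $G-B$ and $G-(A\cup A')$ are forests. So every cycle of $G$ meets both sides of the complete bipartite graph, and any two cycles touch.

Suppose that $H$ has a vertex cover $U$ of size at most $k$. Every link loses at least one end in $G-U$. So every cycle of $G-U$ lies in the complete bipartite graph, and $U$ is an odd cycle transversal of $G$.

Conversely, let $U$ be an odd cycle transversal of $G$ of size at most $k$. Some vertex $a'\in A'$ is not in $U$. The link of an edge $ab$ spans a triangle in $G$. The link of an edge $bb'$ forms a cycle of length $5$ with $a'$. Hence $U$ meets every link. Remove the vertices of $A'$ from $U$, and replace each internal vertex of a link in $U$ by an end of that link. This gives a vertex cover of $H$ of size at most $k$.
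\end{proof}

\section{Conclusions}

We showed that the independent sets of a graph in $\cG_{s,w}$ can be covered, in polynomial time, by induced subgraphs of treewidth at most $w$. This gives polynomial-time algorithms for {\sc Max Weight Independent Set} and {\sc Weighted Feedback Vertex Set}. The same method solves {\sc Even Cycle Transversal} for graphs without $s$ independent even cycles, while {\sc Odd Cycle Transversal} is hard already for $\cG_{2,1}$. The proof of Theorem~\ref{t-main}(b) applies unchanged to any problem that asks for a heaviest induced subgraph from a class of bounded degeneracy and that is solvable in single-exponential time in the treewidth. The degrees of our polynomials depend on $s$ and $w$ and are very large. We made no attempt to reduce them.

Table~\ref{t-table} has one unresolved entry, namely {\sc Even Cycle Transversal} on $\cG_{s,w}$ for $w\geq 2$. Combining Theorems~\ref{t-cover} and~\ref{t-log} with the $2^{O(k\log k)}n^{O(1)}$-time algorithm for treewidth $k$ of Jacob et al.~\cite{JBDP21} gives running time $n^{O(\log\log n)}$. We do not know whether this can be made polynomial. If it cannot, then the classes $\cG_{s,w}$ would separate {\sc Even Cycle Transversal} from {\sc Feedback Vertex Set}.

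Our theorems do not cover graphs with many independent large cliques. In particular, they do not contain the result of~\cite{PPR22} for $sP_3$-free graphs, and they do not address the cases of $H$-free graphs left open there. A natural next step is the class of graphs without $s$ independent holes, which contains the $sP_3$-free graphs, the chordal graphs and $\cG_{s,1}$. Can the independent sets of such a graph be covered by polynomially many induced chordal subgraphs?

\end{document}
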